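# Influence of pulse duration on storage and retrieval of light in a relaxing Λ medium: exact limits for an arbitrary coupling field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the highest efficiency with which a Λ medium of optical depth $d$ can store and return a pulse of duration $T$. The optimization covers all pulse shapes and all time dependences of the coupling field, without an adiabatic approximation. Short π pulses are proved to be globally optimal. An error of order $1/d$ is possible only above the sharp threshold $d\Gamma T=(\ln d)^2/16$, where $\Gamma$ is the decay rate of the optical coherence. Above the threshold, the leading term of the least error is given by complete elliptic integrals.

## I. Introduction

Quantum networks need memories that transfer light to long-lived atomic coherence and return it on demand. Electromagnetically induced transparency (EIT) provides such a transfer through a dark state [1]. A pulse of finite length cannot follow the dark state exactly, so relaxation of the upper level limits both the efficiency and the speed of the memory.

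Nikoghosyan and Grigoryan [2] treated this limitation to first order in nonadiabaticity, for $\Gamma T\gg1$. They obtained the storage conditions $d\gtrsim\Gamma_{1m}T\gg16\ln2$, where $\Gamma_{1m}$ is the largest width of the EIT resonance. Gorshkov *et al.* [3] then found the exact optimum for unrestricted duration. Its large-$d$ error was evaluated numerically as $2.9/d$ for storage, and about $19/d$ for storage followed by forward retrieval. Nunn *et al.* [4] found numerically that the number of stored modes grows as $\sqrt d$.

For restricted duration, the free-space results known to us concern particular protocols or numerical optimization. They include fast storage by π pulses [3,5], constant coupling fields [6], and gradient ascent for a given pulse [7]. Simulations by Rastogi *et al.* [8] indicate that the π-pulse protocol is faster than the EIT and Autler–Townes protocols. The nonadiabatic cavity problem is studied in [9]. These works leave open the global free-space optimum at given $d$ and $T$.

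In this work we determine that optimum exactly, for every temporal mode and both directions of retrieval. We then derive its large-$d$ behavior. The familiar condition $d\Gamma T\gg1$ turns out to be insufficient for the error $2.9/d$. The necessary and sufficient condition is $d\Gamma T\gg(\ln d)^2$.

Section II gives the basic equations. Section III solves the optimization problem and states the asymptotes, which are proved in the Appendixes. Section IV discusses the conditions for storage. Section V considers ground-state decay and finite coupling amplitude, and Section VI concludes.

## II. Basic equations

A probe $\Omega_p$ drives the transition $1\to3$, and a coupling field $\Omega_c$ drives $2\to3$. The coherences $P=\rho_{31}$ and $S=\rho_{21}$ decay at the rates $\Gamma$ and $\gamma\Gamma$, with $\gamma\ge0$. Without the coupling field, the resonant intensity transmission is $e^{-2d}$.

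We measure retarded time in units of $1/\Gamma$ and position $z$ in units of the medium length. With $\mathcal E=\Omega_p/(\Gamma\sqrt d)$ and $\Omega=\Omega_c/\Gamma$, the Maxwell–Bloch equations are [2,3]

$$
\begin{aligned}
\partial_z\mathcal E&=i\sqrt d\,P,\\
\partial_tP&=-(1+i\Delta)P+i\sqrt d\,\mathcal E+i\Omega S,\\
\partial_tS&=-(\gamma+i\delta)S+i\Omega^*P .
\end{aligned}\tag{1}
$$

We assume that (i) the probe is weak, and (ii) $\Omega$ and the real detunings $\Delta,\delta$ do not depend on $z$. Otherwise they are arbitrary integrable functions of $t$, which we call the control.

In the norm of $L^2(0,1)$, the evolution is passive:

$$
\frac{d}{dt}\left(\|P\|^2+\|S\|^2\right)=|\mathcal E_{\rm in}|^2-|\mathcal E_{\rm out}|^2-2\|P\|^2-2\gamma\|S\|^2 .
$$

Define the operators

$$
(Af)(z)=f(z)+d\int_0^zf,\qquad Bf=i\sqrt d\int_0^1f,\qquad (Xf)(z)=f(1-z).
$$

For $\psi=(P,S)$, elimination of the field gives

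$$
\dot\psi=-(A\oplus\gamma)\psi-iH(t)\psi+(i\sqrt d\,\mathcal E_{\rm in},0),\qquad \mathcal E_{\rm out}=\mathcal E_{\rm in}+BP. \tag{2}
$$

The control enters only through the Hermitian $2\times2$ matrix $H(t)$.

Writing and reading each last a time $\tau=\Gamma T$ and have independent controls. The writing operator $W$ maps $\mathcal E_{\rm in}$ to $S(\tau)$ in an initially unexcited medium. The reading operator $R$ maps an initial spin wave $S$, with $P=0$, to $\mathcal E_{\rm out}$ on $[0,\tau]$.

The complete memory is $RW$ for forward retrieval and $RXW$ for phase-matched backward retrieval [3]. Let $\eta_1\ge\eta_2\ge\dots$ be its squared singular values. Then $\eta_n$ is the highest efficiency guaranteed on some $n$-dimensional space of input pulses. Decay between the two stages is included in Section V.

## III. Solution of the optimization problem

Introduce the positive operators

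$$
G_s=\int_0^se^{-A^*t}B^*Be^{-At}\,dt,\qquad G=G_\tau .
$$

The number $\langle f,G_sf\rangle$ is the energy that a polarization $f$ emits by time $s$ with the coupling field off. Integrating the derivative of the integrand gives

$$
A^*G_s+G_sA=B^*B-G_s',\qquad G_s'=e^{-A^*s}B^*Be^{-As}. \tag{3}
$$

Take any solution of (2) with $\mathcal E_{\rm in}=0$, and set

$$
\Phi(t)=\langle P,G_{\tau-t}P\rangle+\langle S,G_{\tau-t}S\rangle .
$$

The same operator acts on both components. It therefore commutes with $H(t)$, and the control drops out of $\dot\Phi$. By (3),

$$
\dot\Phi=-|BP|^2-|Be^{-A(\tau-t)}S|^2-2\gamma\langle S,G_{\tau-t}S\rangle .
$$

Since $\Phi(\tau)=0$, we obtain the sum rule

$$
\int_0^\tau|\mathcal E_{\rm out}|^2dt=\Phi(0)-\int_0^\tau\Big(|Be^{-A(\tau-t)}S|^2+2\gamma\langle S,G_{\tau-t}S\rangle\Big)dt. \tag{4}
$$

This is a verification identity of dynamic programming, a method applied to a different Λ problem in [10]. It extends the conservation law for complete retrieval [3] to a finite deadline.

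The last integral in (4) is nonnegative, so $R^*R\le G$ for every control. It vanishes if an instantaneous π pulse empties $S$ at $t=0$. Thus one control maximizes the emitted energy for every spin wave and every deadline simultaneously.

Writing is treated by time reversal, as in [3]. The adjoint state, evolved backward from $t=\tau$, has the generator $-(A^*\oplus\gamma)+iH(\tau-t)$. Since $A^*=XAX$, its mirror image solves the reading problem with the control $-H(\tau-t)$. Equation (4) then gives $WW^*\le XGX$.

These two inequalities imply $R=K_1G^{1/2}$ and $W=XG^{1/2}K_2$, where $K_1,K_2$ are contractions. Multiplication by a contraction cannot increase a singular value. Section V shows that finite π pulses approach both operator bounds in norm. We have therefore obtained the following result.

**Theorem 1.** *Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $G$, and let $s_n$ denote the $n$th singular value. For all $d,\tau>0$, $\gamma\ge0$ and $n\geq1$, the suprema over all controls are*

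$$
\eta_n^{\rm storage}=\lambda_n,\qquad \eta_n^{\rm back}=\lambda_n^2,\qquad \eta_n^{\rm forw}=s_n\big(G^{1/2}XG^{1/2}\big)^2. \tag{5}
$$

*All are approached by a short π pulse at the end of writing and another at the start of reading.*

The operator $G$ is explicit. Expanding the exponential gives the fast-retrieval solution of [3],

$$
Be^{-At}f=i\sqrt d\,e^{-t}\int_0^1J_0\big(2\sqrt{d\,t\,(1-z)}\big)f(z)\,dz .
$$

Put $u(r)=\sqrt2f(1-r^2)$ for $r<1$, and $u=0$ for $r>1$. Then $\int|u|^2r\,dr=\|f\|^2$. We regard $u$ as a radial function in the plane and use the unitary Hankel transform

$$
\hat u(\xi)=\int_0^\infty J_0(\xi r)u(r)\,r\,dr .
$$

The substitution $\xi=2\sqrt{d\,t}$ gives

$$
\langle f,Gf\rangle=\int_0^ce^{-\xi^2/2d}\,|\hat u(\xi)|^2\,\xi\,d\xi,\qquad c=2\sqrt{d\tau}. \tag{6}
$$

For $\tau=\infty$ this is the operator of [3]. Without the Gaussian factor it is Slepian's concentration operator for a disk [11].

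The errors $1-\lambda_n$ are the min–max values of

$$
Q(f)=\langle f,(1-G)f\rangle=\int_0^\infty w\,|\hat u|^2\xi\,d\xi,\qquad
w(\xi)=\begin{cases}1-e^{-\xi^2/2d},&\xi<c,\\ 1,&\xi\ge c.\end{cases} \tag{7}
$$

We also write $Q(u)$ for this form. Let $j_n$ be the $n$th positive zero of $J_0$. At finite parameters,

$$
1-\lambda_n\le\frac{j_n^2}{2d}\max\Big(1,\frac1{2\tau}\Big),\qquad \lambda_1\le\frac d2\big(1-e^{-2/d}\big), \tag{8}
$$

$$
1-\lambda_1\ge\big(1+2c^2e^{2c+2/c}\big)^{-1}\qquad(c\ge1). \tag{9}
$$

The first bound in (8) follows from $w\le\xi^2\max(1/2d,1/c^2)$, with the radial Dirichlet modes of the disk as trial functions. For the second, a unit vector has $|\hat u|^2\le1/2$, so (6) cannot exceed the value obtained by filling $0\le\xi\le2$ at this level. Bound (9) is proved in Appendix A.

To state the asymptotes, define

$$
b(a)=\int_a^1\sqrt{\frac{x^2-a^2}{1-x^2}}\,dx=\mathbf E(k)-a^2\mathbf K(k),\qquad k=\sqrt{1-a^2}. \tag{10}
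$$

Here $\mathbf K,\mathbf E$ are the complete elliptic integrals, and the second form follows from $x^2=1-k^2\sin^2\theta$. The function $b$ decreases continuously from $b(0)=1$ to $b(1)=0$. We take $d\to\infty$ with

$$
\frac{\ln d}{4\sqrt{d\tau}}\to\beta\in[0,\infty]. \tag{11}
$$

Unrestricted duration is included as $\beta=0$.

**Theorem 2** (Appendixes A and B). *Fix $n$. If $\beta<1$, let $a$ solve $b(a)=\beta$. Then*

$$
d\,(1-\lambda_n)\to\frac{j_n^2}{2a^2}. \tag{12}
$$

*If $\beta\ge1$, then $d(1-\lambda_n)\to\infty$. If in addition $d\tau\to\infty$, then*

$$
1-\lambda_n=\exp\big[-(4+o(1))\sqrt{d\tau}\,\big]. \tag{13}
$$

**Theorem 3** (Appendix C). *If $\beta=0$, then*

$$
d\,(1-\eta_1^{\rm forw})\to2\pi^2. \tag{14}
$$

*If $\beta<1$ and $a^2>1/2$, the lower limit of this quantity is at least $2\pi^2/(2a^2-1)^2$. In all remaining cases it tends to infinity.*

## IV. Discussion

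Equations (8) and (9) give a complete criterion for efficient storage. The optimal efficiency tends to one if and only if $d\to\infty$ and $d\Gamma T\to\infty$. Neither adiabaticity nor the condition $\Gamma T\gg1$ of [2] is needed. At finite parameters, (5) and (6) replace the estimates of [2] by an exact value.

Reaching the error set by optical depth alone is more demanding. By Theorem 2, the least storage error is $O(1/d)$ if and only if

$$
\liminf\frac{d\,\Gamma T}{(\ln d)^2}>\frac1{16}. \tag{15}
$$

It is asymptotic to its unrestricted value if and only if $d\Gamma T/(\ln d)^2\to\infty$. That value is $j_1^2/2d\approx2.89/d$. Together with (14), this identifies the numerical constants of [3].

Equation (12) says that a finite duration reduces the usable optical depth from $d$ to $a^2d$. The optimal wave for reading converges to a multiple of $J_0(j_1\sqrt{1-z}/a)$ on $1-z<a^2$, and to zero elsewhere. The rest of the medium must be left empty to suppress late emission.

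The error doubles at $a^2=1/2$, where $b\approx0.424$ and $d\Gamma T\approx0.35(\ln d)^2$. Forward retrieval cannot have an error $O(1/d)$ at or below this point, because the regions usable for writing and reading no longer overlap.

These are leading asymptotes in a logarithmic parameter. At laboratory depths the exact expressions (5) and (6) should be used.

The single-mode bound cannot be evaded by operations outside the two time windows. Equation (4) also holds for initial states with $P\ne0$. Hence writing leaves at most a fraction $\lambda_1$ of the input in $P$ and $S$ together, and reading extracts at most a fraction $\lambda_1$ of any state. No passive operation between the windows can give a total efficiency above $\lambda_1^2$.

The bound is also stable against small pulse tails. Suppose a unit pulse has energy $\epsilon$ outside a window of length $T$, and is stored with efficiency $\eta$ by a contraction $W$ acting over all times. Apply the triangle inequality to $(1-W^*W)^{1/2}$ acting on the two parts of the pulse. This gives

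$$
\sqrt{1-\eta}\ge\sqrt{(1-\lambda_1)(1-\epsilon)}-\sqrt\epsilon .
$$

Tails with $\epsilon=o(1/d)$ therefore change neither (12) nor (15).

Finally, we count the pulse shapes that survive storage. Fix $0<\eta<1$, and let $N(\eta)$ be the number of modes with $\eta_n^{\rm back}\ge\eta$. Appendix D shows that, as $d\to\infty$ and $d\Gamma T\to\infty$,

$$
N(\eta)\sim\frac1\pi\sqrt{d\,\min\{4\Gamma T,\ \ln(1/\eta)\}}. \tag{16}
$$

This proves the square-root law of [4], gives its coefficient at a fixed efficiency threshold, and extends it to finite duration.

## V. Consideration of ground-state decay and finite coupling amplitude

Let reading begin with a constant resonant field $\Omega_0$, switched off at $t_0=\pi/(2\Omega_0)<\tau$. Take $\|S(0)\|=1$. The coupling field alone would empty $S$ exactly. Since $\|A\|\le1+d$ and the evolution is contractive, Duhamel's formula gives

$$
\|S(t_0)\|\le(1+d+\gamma)t_0 .
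$$

On $[0,t_0]$, the subtracted integrand in (4) is at most $d+2\gamma$. Afterwards $P$ radiates freely, and the remaining deficit is $\langle S(t_0),G_{\tau-t_0}S(t_0)\rangle\le\|S(t_0)\|^2$. Hence

$$
0\le G-R^*R\le\varepsilon_0,\qquad \varepsilon_0=(d+2\gamma)t_0+(1+d+\gamma)^2t_0^2. \tag{17}
$$

The time-reversed pulse gives the same bound on $XGX-WW^*$. By the min–max principle, every efficiency is within $2\varepsilon_0$ of (5). This completes the proof of Theorem 1. For bounded $\gamma$, the condition $\Omega_0\gg d^2$ is sufficient to realize (12) and (14), although we do not claim it is necessary.

Ground-state decay during writing and reading thus leaves the suprema unchanged. A dark interval $t_h$ between the stages multiplies the total efficiencies by $e^{-2\gamma t_h}$.

The derivation of (4) used no special property of the bounded operators $A$ and $B$. It also applies to other geometries and to inhomogeneous broadening of the optical transition. Additional metastable levels only add nonnegative terms to the deficit. The essential requirement is that the control act identically on all atoms.

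## VI. Conclusion

We have found the exact efficiency limit of a Λ medium at every optical depth and pulse duration, over all spatially uniform controls. Short π pulses approach it for all modes simultaneously. The least storage error has a sharp threshold at $d\Gamma T=(\ln d)^2/16$ and follows the law (10)–(12) above it.

For a prescribed pulse shape or a limited coupling amplitude, (5) is an upper bound that need not be reached. The exact forward asymptote for $\beta>0$ remains open.

## Appendix A

We first bound the error from below. The function $\hat u$ is even and entire, with

$$
|\hat u(\xi)|\le2^{-1/2}\|u\|e^{|\operatorname{Im}\xi|}.
$$

We use two standard results.

- *Paley–Wiener theorem* [12]. Let $\Psi$ be even and entire, with $|\Psi|\le C(1+|\xi|)^Ne^{a|\operatorname{Im}\xi|}$ and $\int_0^\infty|\Psi|^2\xi\,d\xi<\infty$. Then $\Psi=\hat u$ for a function vanishing at $r>a$. This is the planar theorem applied to $\Psi(\sqrt{k\cdot k})$, since $|\operatorname{Im}\sqrt{k\cdot k}|\le|\operatorname{Im}k|$.
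- *Extended maximum principle* [13]. Let a subharmonic function be bounded above on a plane domain whose boundary contains a segment. If its upper limit is nonpositive at every finite boundary point, the function is nonpositive.

**The majorant.** For $0<a<1$ and $\zeta=x+iy$ with $y\ge0$, set

$$
h(\zeta)=\operatorname{Im}\int_0^\zeta\omega(s)\,ds,\qquad
\omega(s)=\frac{\sqrt{s-a}\,\sqrt{s+a}}{\sqrt{s-1}\,\sqrt{s+1}},
$$

with principal roots. Extend $h$ evenly in $y$. It is also even in $x$. Such majorants come from the theory of comb maps [14], and elliptic integrals also govern the decay of prolate eigenvalues [15].

On the real axis, $\omega$ is positive for $|x|<a$ and $|x|>1$. It is purely imaginary in the two gaps, with negative imaginary part for $a<x<1$. Since $\partial_yh=\operatorname{Re}\omega$, we obtain:

1. $h\le0$ on the real axis, $h=0$ on $[-a,a]$, and $h=-b(a)$ for real $|x|\ge1$.
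2. $h$ is subharmonic in $\mathbb C$, because the jump of $\partial_yh$ across the axis is nonnegative. It is harmonic off the three intervals in item 1.
3. $h=|y|+O(1)$ everywhere, and $h=|y|\,(a+O(|\zeta|^2))$ near zero.
4. $|h(\zeta)-h(\zeta')|\le C|\zeta-\zeta'|^{1/2}$ for $|\zeta-\zeta'|\le1$.

For $\|u\|\le1$ and $c\ge1$, define

$$
\Theta(u)=\int_c^\infty|\hat u|^2\xi\,d\xi,\qquad
F(\xi)=\frac c2\int_{-1/c}^{1/c}\hat u(\xi+s)\,ds,\qquad \ell=c+\frac1c .
$$

Then $\Theta\le Q(u)$ and $|F|\le e^{|\operatorname{Im}\xi|}$. The Cauchy–Schwarz inequality gives $|F|^2\le\Theta$ for real $|\xi|\ge\ell$.

Suppose $\Theta\le e^{-2b(a)\ell}$. The function $\ell^{-1}\ln|F(\ell\zeta)|-h(\zeta)$ is bounded above, nonpositive on the three intervals, and subharmonic off them. The maximum principle gives

$$
|F(\xi)|\le e^{\ell h(\xi/\ell)}. \tag{A1}
$$

**Proof of (9).** Apply the same principle off the two real rays $|x|\ge1$, with the harmonic function $\operatorname{Re}\sqrt{1-\zeta^2}$. It gives $|F|\le\Theta^{1/2}e^\ell$ on the real axis.

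Let $M=\sup_{\mathbb R}|\hat u|$. Bernstein's inequality for exponential type one states that $|\hat u'|\le M$ on $\mathbb R$. Thus $|F-\hat u|\le M/2c\le M/2$, and $M\le2\Theta^{1/2}e^\ell$. For a unit vector,

$$
1\le\tfrac12c^2M^2+\Theta\le(1+2c^2e^{2\ell})\,\Theta ,
$$

which proves (9).

**Compactness.** Assume (11) with $\beta=b(a)<1$. Let $\|u_d\|\le1$ and $d\,Q(u_d)\le C$. We claim that a subsequence converges in norm to a function $u$ satisfying

$$
u=0\ \text{ for } r>a,\qquad \frac12\int_0^\infty|u'|^2r\,dr\le\liminf d\,Q(u_d). \tag{A2}
$$

Choose a weakly convergent subsequence. Its transforms converge locally uniformly. For $\xi\ge\xi_0$ and $\xi_0^2\le2d$, we have $d\,w\ge\xi_0^2/4$. The weight of $\hat u_d$ beyond $\xi_0$ is therefore at most $4C/\xi_0^2$, so the convergence is in norm. Since $d\,w\to\xi^2/2$, Fatou's lemma gives the inequality in (A2).

The support statement is automatic when $\beta=0$. Otherwise take $a<a'<1$, so that $b(a')<\beta$. Because

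$$
\Theta(u_d)\le C/d=e^{-2c(\beta+o(1))},
$$

estimate (A1) applies with $a'$ for large $d$. The averages $F$ tend pointwise to $\hat u$. Item 3 then gives $|\hat u(\xi)|\le e^{a'|\operatorname{Im}\xi|}$. The Paley–Wiener theorem and the limit $a'\downarrow a$ finish the proof of (A2).

## Appendix B

We now construct spin waves that attain the lower bound. Let $0<a<1$, and let $u$ be a smooth radial function supported in $r\le a_1<a$. We show that there are functions $u_c$, supported in $r\le1$, such that

$$
\int_0^\infty(1+\xi^2)|\hat u_c-\hat u|^2\xi\,d\xi\to0,\qquad \Theta(u_c)=O\big(e^{-2b(a)c}\big) \tag{B1}
$$

as $c\to\infty$.

We use Hörmander's theorem [16]. If $\varphi$ is subharmonic in $\mathbb C$ and the right side below is finite, then $\bar\partial v=g$ has a solution with

$$
\int_{\mathbb C}\frac{|v|^2e^{-\varphi}}{(1+|\xi|^2)^2}\le\int_{\mathbb C}|g|^2e^{-\varphi}. \tag{B2}
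$$

Now put $\ell=c-5$ and $\varphi(\xi)=2\ell h(\xi/\ell)$. By item 3, choose $0<\rho<a/2$ so that $h(\zeta)\ge a_1|\operatorname{Im}\zeta|$ for $|\zeta|\le2\rho$. Let $\chi$ be a smooth radial cutoff, equal to one for $|\zeta|\le\rho$ and zero for $|\zeta|\ge2\rho$. Take

$$
g(\xi)=\hat u(\xi)\,\bar\partial[\chi(\xi/\ell)] .
$$

Smoothness of $u$ gives $|\hat u|\le C_N(1+|\xi|)^{-N}e^{a_1|\operatorname{Im}\xi|}$ for every $N$. Since $g$ is supported in $\rho\ell\le|\xi|\le2\rho\ell$, it follows that $|g|\le C_N\ell^{-N}e^{\varphi/2}$. The solution $v$ in (B2) may be replaced by its even part, because $g$ is odd and $\varphi$ is even.

On a disk $D$ of radius $1/\ell$ centered at $\xi$, the Cauchy–Pompeiu formula gives

$$
|v(\xi)|\le C\big(\ell\|v\|_{L^2(D)}+\ell^{-1}\sup_D|g|\big).
$$

By item 4, $\varphi$ varies by $O(1)$ on $D$. Hence, for every $N$,

$$
|v(\xi)|\le C_N\ell^{-N}(1+|\xi|)^2e^{\varphi(\xi)/2}. \tag{B3}
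$$

Define

$$
\Psi(\xi)=\big[\chi(\xi/\ell)\hat u(\xi)-v(\xi)\big]\left(\frac{\sin(\xi/\ell)}{\xi/\ell}\right)^5,\qquad \hat u_c(\xi)=\Psi(\ell\xi/c).
$$

The function $\Psi$ is even and entire. By (B3) and item 3, it is bounded by a polynomial times $e^{(c/\ell)|\operatorname{Im}\xi|}$. It is $O(|\xi|^{-3})$ on the real axis. The Paley–Wiener theorem therefore shows that $u_c$ is supported in $r\le1$.

On the real axis $\varphi\le0$, so the term containing $v$ has squared norm $O(\ell^{8-2N})$ with the weight in (B1). The other term tends to $\hat u$ by dominated convergence. For real $|\xi|\ge\ell$ we have $\chi=0$ and $\varphi=-2\ell b(a)$. Thus (B3) also gives the tail estimate, and (B1) follows.

**Proof of Theorem 2.** Fix $0<a'<1$. Choose an $n$-dimensional space of smooth radial functions supported in $r<a'$, with Dirichlet quotients at most $j_n^2/a'^2+\epsilon$. Apply (B1) to a basis and extend linearly. Since $w\le\xi^2/2d$ for $\xi<c$, the min–max principle gives

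$$
1-\lambda_n\le\frac{j_n^2/a'^2+\epsilon+o(1)}{2d}+O\big(e^{-2b(a')c}\big). \tag{B4}
$$

For $c=\infty$, use the original functions and omit the last term.

Let $\beta=b(a)<1$ and $a'<a$. Then $b(a')>\beta$, so the last term is $o(1/d)$. Letting $\epsilon\to0$ and $a'\uparrow a$ proves the upper bound in (12).

For the lower bound, apply (A2) to the first $n$ eigenvectors, along a subsequence realizing $\liminf d(1-\lambda_n)$. Their limits are orthonormal and belong to $H_0^1$ of the disk $r<a$. Every unit combination $u$ of these limits obeys

$$
\tfrac12\int|u'|^2r\,dr\le\liminf d(1-\lambda_n).
$$

The $n$th radial Dirichlet eigenvalue is $j_n^2/a^2$, so (12) follows. For $n=1$, equality identifies the limit as the Dirichlet ground state, as stated in Section IV.

The eigenvalues $\lambda_n$ are nondecreasing in $\tau$. Letting $a\downarrow0$ in (12) therefore gives divergence for $\beta\ge1$. In that case $1/d\le e^{-(2-o(1))c}$. If $c\to\infty$, then (B4) with $a'\downarrow0$, together with (9), gives (13).

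## Appendix C

We prove Theorem 3. For $f\in C_c^\infty(0,1)$, integration by parts $m$ times and unitarity of the Hankel transform of order $m$ give

$$
\int_0^\infty\xi^{2m}|\hat u|^2\xi\,d\xi=4^m\int_0^1(1-z)^m|f^{(m)}|^2dz. \tag{C1}
$$

The integration by parts uses

$$
\partial_x\big[(x/s)^{(j+1)/2}J_{j+1}(2\sqrt{sx})\big]=(x/s)^{j/2}J_j(2\sqrt{sx}),
$$

with $x=1-z$ and $s=\xi^2/4$. For $m=1$, (C1) is the change of variables $\int|u'|^2r\,dr=4\int(1-z)|f'|^2dz$, which holds for every function of finite Dirichlet energy.

**Lower bound.** Let $p$ be an optimal unit vector for $G^{1/2}XG^{1/2}$, and put $f=G^{1/2}p$. Then

$$
1-\eta_1^{\rm forw}=\langle p,(1-G)p\rangle+Q(Xf)\ge Q(f)+Q(Xf).
$$

Suppose $\beta<1$ and the error is $O(1/d)$ along a subsequence. Then $\|f\|\to1$, and (A2) applies to both $f$ and $Xf$. The limit is a unit vector supported in $[1-a^2,a^2]$, which is impossible for $a^2\le1/2$.

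For $a^2>1/2$, the limit vanishes at both endpoints of this interval. The weights $1-z$ and $z$ add to one, so

$$
\liminf d(1-\eta_1^{\rm forw})\ge2\int|f'|^2dz\ge\frac{2\pi^2}{(2a^2-1)^2}.
$$

For $\beta\ge1$, divergence follows from $\eta_1^{\rm forw}\le\lambda_1^2$.

**Upper bound at $\beta=0$.** Choose a smooth unit vector $p_0=Xp_0$ supported in $[\epsilon,1-\epsilon]$. Put $m=\lceil\ln d\rceil$. Following a standard cutoff construction [12], convolve $p_0$ with $m$ centered boxes of unit integral and width $\epsilon/m$.

The result $p$ is symmetric and supported inside $(0,1)$. The variance of the smoothing kernel tends to zero, so $p\to p_0$ with every fixed number of derivatives. Also $\|p^{(m)}\|\le(2m/\epsilon)^m$. Since $c/m\to\infty$, equation (C1) gives, for large $d$,

$$
\Theta(p)\le\Big(\frac{4m}{\epsilon c}\Big)^{2m}\le d^{-2}.
$$

Normalize $p$. Equations (7) and (C1), with $m=1$ and $m=2$, now give

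$$
Q(p)\le\frac{\|p_0'\|^2+o(1)}d,\qquad \|(1-G)p\|^2\le\int w^2|\hat u|^2\xi\,d\xi=O(d^{-2}).
$$

Set $q=(1-G^{1/2})p$. For $0\le y\le1$ we have $1-\sqrt{1-y}\le(y+y^2)/2\le y$. Using $Xp=p$, we find

$$
\sqrt{\eta_1^{\rm forw}}\ge\langle p-q,X(p-q)\rangle\ge1-Q(p)-2\|(1-G)p\|^2 .
$$

Thus $\limsup d(1-\eta_1^{\rm forw})\le2\|p_0'\|^2$. Letting $p_0$ approach $\sqrt2\sin\pi z$ in $H_0^1$ proves (14).

## Appendix D

We derive (16) by Landau's trace argument [17]. Let $M_s$ be the operator on functions supported in $r<1$ with quadratic form $\int_0^s|\hat u|^2\xi\,d\xi$. It is the compression of the projection with kernel

$$
m_s(r,r')=s\,\frac{rJ_1(sr)J_0(sr')-r'J_0(sr)J_1(sr')}{r^2-r'^2}=\int_0^sJ_0(\xi r)J_0(\xi r')\,\xi\,d\xi .
$$

The function $xJ_0(x)^2$ is bounded and has mean value $1/\pi$. Hence $\operatorname{Tr}M_s\sim s/\pi$. The bounds $|J_{0,1}(x)|\le Cx^{-1/2}$ give $\sqrt{rr'}\,|m_s|\le C\min(s,|r-r'|^{-1})$, so

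$$
\operatorname{Tr}(M_s-M_s^2)=\int_0^1\!\!\int_1^\infty m_s^2\,rr'\,dr'\,dr=O(\ln s).
$$

Therefore $M_s$ has $s/\pi+o(s)$ eigenvalues above any fixed level in $(0,1)$.

Put $c_*=\min\{c,\sqrt{d\ln(1/\eta)}\}$, $s_\pm=(1\pm\epsilon)c_*$ and $q_\pm=\eta^{(1\pm\epsilon)^2/2}$. Equation (6) implies

$$
q_-M_{s_-}\le G\le q_++(1-q_+)M_{s_+},\qquad q_+<\sqrt\eta<q_- .
$$

By min–max, the number of eigenvalues $\lambda_n\ge\sqrt\eta$ lies between $(1-\epsilon+o(1))c_*/\pi$ and $(1+\epsilon+o(1))c_*/\pi$. Letting $\epsilon\to0$ gives (16).
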